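\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\dd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf States of Low Energy from the Square\\ of the Commutator Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
States of Low Energy (SLE) minimize the time averaged energy of a free
scalar field on a Friedmann-Lema\^{i}tre spacetime. Banerjee and
Niedermaier expressed them through the commutator function $\Delta$ and
derived their expansions at small and at large momentum. We give short,
self-contained proofs of these results. Evaluating the averaged energy
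form on $\Delta$ solves the minimization problem without any
parameterization of the solutions. The large momentum expansion follows
to all orders from a resolvent identity, because $\Delta^2/2$ is the Green's
kernel of a third order differential operator. No WKB solutions, adiabatic
vacua or oscillatory integrals are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A free quantum field on an expanding universe has many admissible
vacuum-like states, and few of them can be written down. Olbermann's States
of Low Energy (SLE) \cite{Olb} are among the exceptions. Their mode functions
minimize the energy averaged in time with a smooth window $f^2$, and they
have the Hadamard property. Banerjee and Niedermaier \cite{BN} proved the
following about these mode functions, for a fixed window.
\begin{itemize}
\item[(a)] The fiducial solution used in Olbermann's construction drops out
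of the two-point function.
\item[(b)] The mode function and its energy are explicit functionals of the
commutator function $\Delta$. In the Schr\"odinger picture the associated
Gaussian minimizes the averaged energy among all initial vectors.
\item[(c)] At small momentum $p$ the mode function has a convergent series
expansion.
\item[(d)] For a massless field the two-point function behaves like $1/p$ as
$p\to0$, whatever the scale factor.
\item[(e)] At large $p$ the squared modulus has an asymptotic expansion in
odd powers of $1/p$. Its coefficients are local, obey an explicit recursion,
and do not depend on $f$. They also determine the expansion of the phase.
\end{itemize}
Items (a), (b) and (e) are Theorems 2.1, 2.2 and 4.2 of \cite{BN}, while
(c) and (d) are the content of its Section 3. We prove all five. The main
simplifications concern (b) and (e).

The proof of (b) in \cite{BN} minimizes over constrained initial data. This
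produces cubic and quartic expressions in $\Delta$, which are then reduced to
quadratic ones by repeated use of a Wronskian identity. The later extension to
Bianchi I spacetimes \cite{BN2} takes the same route. We start from the
quadratic expressions and multiply them out once. The outcome identifies the
minimum, the minimizer and the two-point function together.

For (e), the authors of \cite{BN} construct formal WKB solutions, normalize
them order by order, and correct them to exact solutions by a fixed point
argument. They insert these into the formulas from (b), remove the oscillatory
terms by partial integration, and track the parity of what is left. A separate
computation supplies the leading coefficient. The large momentum analyses in
\cite{Olb,BN2} rest on adiabatic vacua. We replace these steps by the identity
(\ref{res}) and a Gronwall estimate. The point is that the averaged energy is
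\emph{linear} in the square of a solution, and squares of solutions obey a
linear third order equation. The $p$-dependent part of that equation is
inverted by a single integration.

The third order equation is due to Appell \cite{App}. It underlies the
Gelfand-Dickey resolvent expansion \cite{GD}, in which role it appears in
\cite{BN}, and it is used to compute nonoscillatory phase functions
\cite{Bre}. To our knowledge its inhomogeneous version has not been applied to
SLE before. Steps that we take over from earlier work are identified in the
remarks following each proof.

Section \ref{s2} treats (a) and (b), Section \ref{s3} treats (c) and (d), and
Section \ref{s4} treats (e). Only textbook facts about linear differential
equations and the quantum oscillator are assumed. The Hadamard property is
neither used nor reproved.

\section{SLE in terms of the commutator function}\label{s2}

\subsection{Mode functions and the averaged energy form}

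We use the conventions of \cite{BN}. On an interval $I=[\tau_i,\tau_f]$ the
modes with spatial momentum of modulus $p$ obey
\begin{equation}\label{ode}
S''+\om_p^2S=0\,,\qquad \om_p(\tau)^2=\om_0(\tau)^2+p^2\om_2(\tau)^2\,,
\end{equation}
where a prime denotes $\dd_\tau$. For a field of mass $m(\tau)$ on a spatially
flat $1+d$ dimensional background with scale factor $a(\tau)$ one has
$\om_0=ma^d$ and $\om_2=a^{d-1}$. Until Section \ref{s4}, $\om_0$ and $\om_2$
may be any continuous real functions. The window $f^2\geq0$ is smooth with
compact support in $(\tau_i,\tau_f)$, and $f\om_2\not\equiv0$. Integrals without
limits extend over $I$.

A complex solution is \emph{normalized} if $S'S^*-S^{*\prime}S=-i$. A family
$S_p$ of normalized solutions defines a homogeneous pure quasifree state, whose
two-point function has the spatial Fourier transform $S_p(\tau)S_p(s)^*$. The
\emph{commutator function} $\Delta_p(\,\cdot\,,s)$ is the real solution with value
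$0$ and derivative $1$ at $s$. For every normalized $S$,
\begin{equation}\label{delta}
\Delta_p(\tau,s)=i\big(S(\tau)S(s)^*-S(\tau)^*S(s)\big)\,,
\end{equation}
since both sides have the same Cauchy data at $\tau=s$. In particular
$\Delta_p$ is antisymmetric.

Introduce the complex \emph{bilinear} form
\begin{equation}
Q(u,v):=\frac12\int\! d\tau\, f^2\big(u'v'+\om_p^2uv\big)\,,\qquad
\cE[S]:=Q(S,S^*)\,,\quad \cD[S]:=Q(S,S)\,.
\end{equation}
The number $\cE[S]\geq 0$ is the averaged energy of the mode. An \emph{SLE
solution} with normalized fiducial solution $S$ is a minimizer of $\cE$ among
the functions $\lambda S+\mu S^*$ with $|\lambda|^2-|\mu|^2=1$. As $S,S^*$ form a
basis of solutions, these functions are exactly the normalized solutions.

The form $Q$ induces a bilinear form on functions of two variables,
\begin{align*}
Q_2(U,V):=\frac14\iint\! d\tau\, ds\,f(\tau)^2f(s)^2\Big\{
&\dd_\tau\dd_sU\,\dd_\tau\dd_sV+\om_p(s)^2\,\dd_\tau U\,\dd_\tau V\\
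&+\om_p(\tau)^2\,\dd_sU\,\dd_sV+\om_p(\tau)^2\om_p(s)^2\,UV\Big\}\,,
\end{align*}
which factorizes on products:
$Q_2(u_1\otimes u_2,v_1\otimes v_2)=Q(u_1,v_1)Q(u_2,v_2)$. We evaluate both forms
on the commutator function. Set
\begin{equation}\label{Jdef}
J_p(\tau,s):=Q\big(\Delta_p(\,\cdot\,,\tau),\Delta_p(\,\cdot\,,s)\big)\,,\qquad
J_p(\tau):=J_p(\tau,\tau)\,,
\end{equation}
and define $E_p\geq0$ by $E_p^2:=\frac12Q_2(\Delta_p,\Delta_p)$. Explicitly,
with $\Delta_p=\Delta_p(\tau,s)$,
\begin{equation}\label{Edef}
E_p^2=\frac18\iint\! d\tau\, ds\,f(\tau)^2f(s)^2\Big\{(\dd_\tau\dd_s\Delta_p)^2
+2\om_p(s)^2(\dd_\tau\Delta_p)^2+\om_p(\tau)^2\om_p(s)^2\Delta_p^2\Big\}.
\end{equation}

\subsection{Minimization in the Heisenberg picture}

\begin{lemma}\label{lem1}
Every normalized solution $S$ satisfies
\begin{align}
E_p^2&=\cE[S]^2-|\cD[S]|^2\,,\label{id1}\\
J_p(\tau,s)&=2\Re\big(\cE[S]\,S(\tau)S(s)^*-\cD[S]^*\,S(\tau)S(s)\big)\,.\label{id2}
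\end{align}
\end{lemma}

\begin{proof}
Inserting $\Delta_p=i(S\otimes S^*-S^*\otimes S)$ gives
\[
Q_2(\Delta_p,\Delta_p)=2Q(S,S^*)^2-2Q(S,S)Q(S^*,S^*)\,,
\]
which is (\ref{id1}). Inserting
$\Delta_p(\,\cdot\,,\tau)=iS(\tau)^*S-iS(\tau)S^*$ into (\ref{Jdef}) gives the two
terms in the bracket of (\ref{id2}) and their complex conjugates.
\end{proof}

\begin{theorem}\label{thm1}
Let $f\om_p\not\equiv0$, as is the case for all $p>0$.
\begin{itemize}
\item[(a)] The minimum of $\cE$ over normalized solutions is attained and
equals $E_p>0$. The minimizers $T_p$ are the normalized zeros of $\cD$, and
\begin{equation}\label{two}
T_p(\tau)T_p(s)^*=\frac{J_p(\tau,s)}{2E_p}-\frac i2\,\Delta_p(\tau,s)\,.
\end{equation}
Thus the SLE solution $T_p$ is unique up to a constant phase, and its
two-point function does not depend on the fiducial solution. For any
normalized $S$,
\begin{equation}\label{mod}
|T_p(\tau)|^2=\frac{J_p(\tau)}{2E_p}
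=\frac{2\cE[S]\,|S(\tau)|^2-\cD[S]^*S(\tau)^2-\cD[S]\,S(\tau)^{*2}}
{2\sqrt{\cE[S]^2-|\cD[S]|^2}}\,,
\end{equation}
where numerator and denominator are separately independent of $S$.
\item[(b)] Fix the phase by $T_p(\tau_0)>0$, for some $\tau_0\in I$. Then
\begin{equation}\label{T}
T_p(\tau)=\frac{J_p(\tau,\tau_0)-iE_p\Delta_p(\tau,\tau_0)}{\sqrt{2E_pJ_p(\tau_0)}}\,,
\qquad \tan\arg T_p(\tau)=-\frac{E_p\Delta_p(\tau,\tau_0)}{J_p(\tau,\tau_0)}\,.
\end{equation}
Equivalently
$T_p(\tau)=\Delta_p(\tau,\tau_0)\,w-\dd_{\tau_0}\Delta_p(\tau,\tau_0)\,z$, with
initial data
\begin{equation}\label{data}
z=T_p(\tau_0)=\sqrt{\frac{J_p(\tau_0)}{2E_p}}\,,\qquad
w=T_p'(\tau_0)=\dd_{\tau_0}\sqrt{\frac{J_p(\tau_0)}{2E_p}}
-i\sqrt{\frac{E_p}{2J_p(\tau_0)}}\,.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) On real solutions $Q$ is positive definite, because $Q(u,u)=0$ forces
$u=u'=0$ at a point where $f\om_p\neq0$. Take a $Q$-orthonormal basis $u_1,u_2$,
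ordered so that the Wronskian $W=u_1u_2'-u_1'u_2$ is positive. The solution
$(u_1-iu_2)/\sqrt{2W}$ is normalized and has $\cD=0$ and $\cE>0$. By (\ref{id1}),
every normalized $S$ has $\cE[S]^2=E_p^2+|\cD[S]|^2$. So the minimum is $E_p>0$,
and it is attained exactly where $\cD$ vanishes.

For a minimizer, (\ref{id2}) is the real part of (\ref{two}) and
(\ref{delta}) is the imaginary part. Setting $s=\tau$ and using
Lemma \ref{lem1} gives (\ref{mod}).

(b) A normalized solution has no zeros. Put $s=\tau_0$ in (\ref{two}) and
divide by $z=|T_p(\tau_0)|$ to obtain (\ref{T}). As $T_p(\tau_0)>0$, we have
$\Re w=|T_p|'(\tau_0)$, and the normalization gives $\Im w=-1/(2z)$. This is
(\ref{data}). By (\ref{delta}), the stated combination of $\Delta_p$ and
$\dd_{\tau_0}\Delta_p$ is the solution with Cauchy data $(z,w)$.
\end{proof}

\noindent{\bf Remarks.}

(i) The functionals $\cE,\cD$ come from \cite{Olb}. The expressions
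(\ref{Jdef}), (\ref{Edef}) and the invariance of $\cE^2-|\cD|^2$ are found in
\cite{BN}, and in \cite{BN2} that invariance is checked by bilinearity. What
shortens the argument is to read (\ref{Edef}) as a tensor square. Then
(\ref{id1}) is available beforehand and does the minimizing.

(ii) Selecting modes by means of a positive quadratic form is a classical
idea \cite{Wil,AM}. The basis $u_1,u_2$ is its two dimensional case.

\subsection{Minimization in the Schr\"odinger picture}

As in \cite{BN}, the Schr\"odinger picture is set up on a finite periodic
spatial lattice. In orthonormal real Fourier coordinates $u_k$ the Hamiltonian is
\[
\mathbb H(\tau)=\frac12\sum_k\big(-\dd_{u_k}^2+\om_{p_k}(\tau)^2u_k^2\big)\,,
\]
where the $p_k^2$ are the eigenvalues of minus the lattice Laplacian. The zero
mode is omitted if $f\om_0\equiv0$. We admit all unit initial vectors $\psi$ of
finite energy, that is, with $u_k\psi,\dd_{u_k}\psi\in L^2$. Expectation values
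are read as quadratic forms.

\begin{theorem}\label{thm2}
Among the solutions of $i\dd_\tau\psi=\mathbb H(\tau)\psi$, the functional
$\int d\tau f^2\langle\psi|i\dd_\tau|\psi\rangle$ has the minimum $\sum_kE_{p_k}$.
Up to a constant phase its only minimizer is the Gaussian
\begin{equation}\label{gauss}
\psi(\tau,u)=\mathcal N(\tau)\exp\Big\{\frac i2\sum_k\Xi_{p_k}(\tau)u_k^2\Big\}\,,
\qquad \Xi_p=\frac{T_p^{*\prime}}{T_p^*}=\frac{J_p'(\tau)+2iE_p}{2J_p(\tau)}\,.
\end{equation}
\end{theorem}

\begin{proof}
The Heisenberg operators $q_k(\tau)$ of the coordinates solve (\ref{ode}), and
their momenta are $q_k'(\tau)$. With $T=T_{p_k}$ we may therefore write
$q_k=Ta_k+T^*a_k^*$, where $a_k=i(T^*q_k'-T^{*\prime}q_k)$ is constant in time and
$[a_k,a_k^*]=1$. The $k$-th term of the averaged Heisenberg Hamiltonian is
\[
\cE[T](a_ka_k^*+a_k^*a_k)+\cD[T]a_k^2+\cD[T]^*a_k^{*2}=E_{p_k}(1+2a_k^*a_k)\,.
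\]
The functional thus equals $\sum_kE_{p_k}(1+2\|a_k\psi(\tau_0)\|^2)$. In the
Schr\"odinger picture the conditions $a_k\psi(\tau_0)=0$ read
$-i\dd_{u_k}\psi(\tau)=\Xi_{p_k}(\tau)u_k\psi(\tau)$. They determine the form
(\ref{gauss}), and $\psi(\tau_0)$ up to a factor. The second expression for
$\Xi_p$ follows from $2T_p^{*\prime}T_p=(|T_p|^2)'+i$ and (\ref{mod}). It shows
that $\Im\Xi_p>0$, so the Gaussian is an admissible vector.
\end{proof}

\noindent{\bf Remark.} The diagonalization is the one in
\cite[Section 2.2]{BN}. It yields the wave function as well, so no Gaussian
integrals have to be evaluated.

\section{Convergent expansion at small momentum}\label{s3}

The definitions of $J_p$ and $E_p$ make sense at $p=0$ in all cases. We fix
the phase of $T_p$ at a time $\tau_0$ with $J_0(\tau_0)>0$. By (\ref{Jdef}), any
$\tau_0$ with $f(\tau_0)\neq0$ will do. If $E_0>0$, every $\tau_0$ will do by
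Lemma \ref{lem1}. The same is true if $\om_0\equiv0$, when
$\Delta_0(\tau,s)=\tau-s$ and $J_0(\tau,s)=\frac12\int f^2$.

\begin{theorem}\label{thm3}
There is a $p_*>0$ such that the following series converge for $0<p<p_*$,
uniformly in the time variables.
\begin{itemize}
\item[(a)] If $E_0>0$, as in the massive case $f\om_0\not\equiv0$, then $E_p$,
$T_p(\tau)$ and $T_p(\tau)T_p(s)^*$ are power series in $p^2$.
\item[(b)] If $E_0=0$, then $E_p/p$, $p\Re[T_p(\tau)T_p(s)^*]$ and
$\Im[T_p(\tau)T_p(s)^*]$ are power series in $p^2$, and $\sqrt p\,T_p(\tau)$ is a
power series in $p$.
\item[(c)] In the massless case $\om_0\equiv0$, put
$\bar a:=\big(\int f^2/\int f^2\om_2^2\big)^{1/2}$. Then
$E_p=\frac{p}{2\bar a}\int f^2+O(p^3)$ and
\begin{equation}\label{IR}
\begin{aligned}
T_p(\tau)&=\sqrt{\frac{\bar a}{2p}}-i(\tau-\tau_0)\sqrt{\frac p{2\bar a}}+O(p^{3/2})\,,\\
T_p(\tau)T_p(s)^*&=\frac{\bar a}{2p}-\frac i2(\tau-s)+O(p)\,.
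\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Write (\ref{ode}) as a first order system. Its matrix and its propagator from
$s$ to $\tau$ are
\[
A_p=\begin{pmatrix}0&1\\-\om_p^2&0\end{pmatrix},\qquad
\begin{pmatrix}-\dd_s\Delta_p&\Delta_p\\-\dd_\tau\dd_s\Delta_p&\dd_\tau\Delta_p\end{pmatrix}.
\]
The $n$-th term of the propagator's Dyson series is a polynomial in $p^2$,
bounded by $(|I|\sup_I\|A_p\|)^n/n!$ for all complex $p^2$. So the four entries
are entire functions of $p^2$ with values in $C(I\times I)$. By (\ref{Jdef}) and
(\ref{Edef}), $J_p$ and $E_p^2$ are entire in $p^2$ as well.

If $E_0>0$, all real powers of $E_p$ are analytic in $p^2$ near $0$. If $E_0=0$,
then $E_p^2/p^2$ is entire, and the middle term of (\ref{Edef}) gives
\[
\lim_{p\to0}\frac{E_p^2}{p^2}\geq
\frac14\iint\! d\tau\,ds\,f(\tau)^2f(s)^2\om_2(s)^2\big(\dd_\tau\Delta_0(\tau,s)\big)^2>0\,,
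\]
because $\dd_\tau\Delta_0=1$ on the diagonal. Then all real powers of $E_p/p$ are
analytic in $p^2$ near $0$. Parts (a) and (b) can now be read off from
(\ref{two}) and (\ref{T}).

For $\om_0\equiv0$ we have $\dd_\tau\Delta_p=1+O(p^2)$ and
$\dd_\tau\dd_s\Delta_p=O(p^2)$. Hence
$E_p^2=\frac14p^2\int f^2\int f^2\om_2^2+O(p^4)$ and $J_p=\frac12\int f^2+O(p^2)$.
Inserting these into (\ref{two}) and (\ref{T}) gives (c).
\end{proof}

\noindent{\bf Remark.} Deducing the infrared expansion from that of $\Delta_p$
is the strategy of \cite[Section 3.2]{BN}. The Dyson series takes the place of
the contraction argument used there.

\section{Large momentum asymptotics}\label{s4}

From now on $\om_0^2$ and $\om_2$ are smooth on $I$ and $\om_2>0$, which is the
setting of \cite[Section 4]{BN}. We write $F_p\asymp\sum_{n\geq0}F^{(n)}p^{m-2n}$,
with smooth coefficients, if for all $N,k\geq0$
\[
\sup_I\Big|\dd_\tau^k\Big(F_p-\sum_{n<N}F^{(n)}p^{m-2n}\Big)\Big|=O(p^{m-2N})
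\qquad\text{as }p\to\infty\,.
\]
Such expansions can be multiplied, differentiated and integrated termwise. If
the leading coefficient is positive on $I$, Taylor's theorem also allows one
to take reciprocals and square roots.

\subsection{A resolvent identity for the squared commutator function}

The product of two solutions $u,v$ of (\ref{ode}) satisfies
\begin{equation}\label{prod}
(uv)''=2u'v'-2\om_p^2uv\,.
\end{equation}
Since $(u'v')'=-\om_p^2(uv)'$, one more differentiation gives Appell's equation
$L_p(uv)=0$, where
\begin{equation}\label{L}
L_py:=y'''+4\om_p^2y'+2(\om_p^2)'y=L_0y+4p^2\om_2\,(\om_2y)'\,.
\end{equation}

\begin{lemma}\label{lem2}
For every smooth $h$ with compact support in $(\tau_i,\tau_f)$ there are smooth
functions $c_n$ such that
\begin{equation}\label{sq}
\int\! ds\,\Delta_p(\tau,s)^2h(s)\asymp\sum_{n\geq0}c_n(\tau)\,p^{-2n-2}\,,\qquad
c_0(\tau)=\frac1{2\om_2(\tau)}\int\! ds\,\frac{h(s)}{\om_2(s)}\,.
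\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be either endpoint of $I$, and let $X$ be the space of smooth functions
on $I$ that vanish near $e$. The operator $L_p$ maps $X$ into itself, and so do
\[
(R_pg)(\tau):=\frac12\int_e^\tau\! ds\,\Delta_p(\tau,s)^2g(s)\,,\qquad
(Mg)(\tau):=\frac1{4\om_2(\tau)}\int_e^\tau\! ds\,\frac{g(s)}{\om_2(s)}\,.
\]
As a function of $\tau$, the kernel $\frac12\Delta_p(\tau,s)^2$ is annihilated by
$L_p$. Its value and first two derivatives at $\tau=s$ are $0,0,1$. Hence
$L_pR_p=1$. Uniqueness for the Cauchy problem makes $L_p$ injective on $X$, so
also $R_pL_p=1$. By (\ref{L}) we have $L_pM=p^2+L_0M$. Applying $R_p$ gives
\begin{equation}\label{res}
R_p=p^{-2}M-p^{-2}R_pL_0M\,,
\end{equation}
and by iteration
\begin{equation}\label{iter}
R_ph=\sum_{n<N}p^{-2n-2}M(-L_0M)^nh+p^{-2N}R_p(-L_0M)^Nh\,.
\end{equation}

To control the last term we bound $R_pg$ for a $p$-independent $g\in X$. There
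is a constant $C$ with $|(\om_p^2)'|\leq C\om_p^2$ for all $p\geq1$. For
$u=\Delta_p(\,\cdot\,,s)$, the function $H=u'^2+\om_p^2u^2$ has $H(s)=1$ and
$|H'|=|(\om_p^2)'|u^2\leq CH$, so $H\leq\exp(C|I|)$. Together with (\ref{ode}) this
gives $\dd_\tau^k\Delta_p=O(p^{k-1})$ for $k=0,1,2$, uniformly on $I\times I$.
Therefore
\[
\dd_\tau^kR_pg=O(p^{k-2})
\]
for $k=0,1,2$. The bound extends to all $k$ by induction, using $L_pR_pg=g$ and
its derivatives. So the $k$-th derivative of the remainder in (\ref{iter}) is
$O(p^{k-2N-2})$. Expanding $k$ steps further improves this to $O(p^{-2N-2})$.

Thus $R_ph\asymp\sum_np^{-2n-2}M(-L_0M)^nh$. The integral in (\ref{sq}) is twice
the difference of the functions $R_ph$ for $e=\tau_i$ and $e=\tau_f$, and the
term $n=0$ gives $c_0$.
\end{proof}

\noindent{\bf Remark.} Alternating $L_0$ with an integration is the Lenard
recursion of KdV theory, where identities linking the third order operator to
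squared Green's functions are also familiar; see for example \cite{GD,KV}. Here
the recursion starts from a test function and comes with an exact remainder.

\subsection{Expansion of the SLE modulus and phase}

The generalized heat kernel coefficients of \cite{BN} are defined by $G_0=1$
and, with $\gamma_k:=G_k/\om_2$, by
\begin{equation}\label{rec}
G_n=\sum_{\substack{k,l\geq0\\k+l=n-1}}\Big(\frac14\gamma_k\gamma_l''
-\frac18\gamma_k'\gamma_l'+\frac12\om_0^2\gamma_k\gamma_l\Big)
-\frac12\sum_{\substack{k,l\geq1\\k+l=n}}G_kG_l\,,\qquad n\geq1\,.
\end{equation}
By induction they are polynomials in $\om_0^2$, $\om_2^{-1}$ and their
derivatives, and $f$ does not enter. The first is
\[
G_1=\frac{\om_0^2}{2\om_2^2}-\frac{\om_2''}{4\om_2^3}+\frac{3\om_2'^2}{8\om_2^4}\,.
\]

\begin{theorem}\label{thm4}
For every window, the SLE solution with $\arg T_p(\tau_0)=0$ satisfies
\begin{align}
|T_p(\tau)|^2&\asymp\frac1{2p\,\om_2(\tau)}
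\Big\{1+\sum_{n\geq1}\frac{(-1)^n}{p^{2n}}G_n(\tau)\Big\}\,,\label{UV1}\\
\arg T_p(\tau)&\asymp-p\int_{\tau_0}^\tau\! ds\,\om_2(s)
\Big\{1+\sum_{n\geq1}\frac{(-1)^n}{p^{2n}}G_n(s)\Big\}^{-1}.\label{UV2}
\end{align}
The massless case is included, with coefficients $G_n|_{\om_0^2=0}$. The
remainder bounds are uniform as $\om_0^2\to0$ in $C^\infty(I)$, so the massless
limit is regular.
\end{theorem}

\begin{proof}
Eliminate $u'v'$ from $Q$ by (\ref{prod}) and integrate by parts twice. For any
two solutions this gives
\[
Q(u,v)=\int\! d\tau\,\rho_p\,uv\,,\qquad
\rho_p:=p^2f^2\om_2^2+f^2\om_0^2+\tfrac14(f^2)''\,.
\]
Take first $u=v=\Delta_p(\,\cdot\,,\tau)$, and then $u=T_p$, $v=T_p^*$. In view of
(\ref{mod}),
\begin{equation}\label{lin}
J_p(\tau)=\int\! ds\,\Delta_p(\tau,s)^2\rho_p(s)\,,\qquad
2E_p^2=\int\! d\tau\,\rho_p(\tau)J_p(\tau)\,.
\end{equation}
Put $\bar\om:=\int f^2\om_2>0$, and apply Lemma \ref{lem2} to the coefficients of
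$p^2$ and $p^0$ in $\rho_p$. The first formula in (\ref{lin}) shows that $J_p$ has
an expansion in $p^{-2}$ with leading term $\bar\om/(2\om_2)$. The second then
shows that $E_p^2/p^2$ has one with leading term $\bar\om^2/4$. Consequently
$y:=|T_p|^2=J_p/(2E_p)$ has an expansion of the form (\ref{UV1}), with some smooth
coefficients $G_n$ and with $G_0=1$.

It remains to identify the coefficients. The normalization says
$2T_p'T_p^*=y'-i$, whence
\[
4|T_p'|^2y=y'^2+1\,,\qquad (\arg T_p)'=-\frac1{2y}\,.
\]
The first relation and (\ref{prod}) give the Gelfand-Dickey equation
\[
2yy''-y'^2+4(\om_0^2+p^2\om_2^2)y^2=1\,.
\]
We insert the expansion of $y$, which may be differentiated termwise. For
$n\geq1$ the coefficient of $p^{-2n}$ yields
\[
4\sum_{k+l=n}G_kG_l=\sum_{k+l=n-1}\big(2\gamma_k\gamma_l''-\gamma_k'\gamma_l'
+4\om_0^2\gamma_k\gamma_l\big)\,,
\]
and this is (\ref{rec}). Integrating $(\arg T_p)'=-1/(2y)$ gives (\ref{UV2}).

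Strict positivity of $\om_0^2$ was never used. For fixed $f$ and $\om_2$, each
constant above is controlled by upper bounds on $\om_0^2$ and finitely many of
its derivatives, and the leading coefficients that we inverted do not contain
$\om_0$. This proves the last assertion.
\end{proof}

\noindent{\bf Remarks.}

(i) Identifying the coefficients through the Gelfand-Dickey equation, once
the expansion is known to exist, is the argument of \cite{BN}. What is new is
the proof of existence by Lemma \ref{lem2} and (\ref{lin}), which also supplies
the leading term.

(ii) Only odd powers occur in (\ref{UV1}) because $L_p$ and $\rho_p$ depend on
$p$ through $p^2$ alone. The single odd factor comes from taking the square
root of $E_p^2$.

\section{Conclusions}

Properties (a)--(e) all follow from formula (\ref{two}), whose ingredients
$J_p$ and $E_p^2$ are quadratic in the commutator function. At small momentum
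they are entire in $p^2$ by the Dyson series. At large momentum they are
expanded in $p^{-2}$ by the resolvent identity (\ref{res}). In both regimes the
SLE can be analyzed without first constructing an approximate mode function.

\begin{thebibliography}{99}

\bibitem{Olb} H.~Olbermann, \emph{States of low energy on Robertson-Walker
spacetimes}, Class.\ Quantum Grav.\ {\bf 24} (2007) 5011; arXiv:0704.2986.

\bibitem{BN} R.~Banerjee and M.~Niedermaier, \emph{Bonus properties of States of
Low Energy}, J.\ Math.\ Phys.\ {\bf 61} (2020) 103511; arXiv:2006.08685.
Theorem and section numbers refer to the arXiv version.

\bibitem{BN2} R.~Banerjee and M.~Niedermaier, \emph{States of Low Energy on
Bianchi I spacetimes}, arXiv:2305.11388.

\bibitem{App} P.~Appell, \emph{Sur la transformation des \'equations
diff\'erentielles lin\'eaires}, C.\ R.\ Acad.\ Sci.\ Paris {\bf 91} (1880) 211.

\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey, \emph{Asymptotic behaviour of the
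resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries
equations}, Russian Math.\ Surveys {\bf 30}:5 (1975) 77.

\bibitem{Bre} J.~Bremer, \emph{Phase function methods for second order linear
ordinary differential equations with turning points}, arXiv:2209.14561.

\bibitem{Wil} J.~Williamson, \emph{On the algebraic problem concerning the normal
forms of linear dynamical systems}, Amer.\ J.\ Math.\ {\bf 58} (1936) 141.

\bibitem{AM} A.~Ashtekar and A.~Magnon, \emph{Quantum fields in curved
space-times}, Proc.\ Roy.\ Soc.\ London A {\bf 346} (1975) 375.

\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$},
Ann.\ of Math.\ {\bf 190} (2019) 249.

\end{thebibliography}

\end{document}
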